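\documentclass{article}

\usepackage{microtype}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[subsection]
\newtheorem{Example}[Definition]{Example}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\fC}{\mathfrak{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\kk}{\mathds{k}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\TVect}{\mathbf{2Vect}}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bx}{\mathbin{\Box}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Id}{\mathrm{Id}}

\title{Framed Objects and Group-Theoretical Fusion 2-Categories}
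\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Décoppet and Yu proved that a fusion 2-category is group-theoretical exactly when the endomorphisms of its unit form a Tannakian 1-category. We give a direct proof, which uses neither the theory of Morita equivalence for fusion 2-categories nor the classification of strongly fusion 2-categories. The group is obtained as a set of simple objects equipped with two trivializations, and the equivalence is a direct sum of representable 2-functors. The same construction gives a short proof of their classification of the fusion 2-categories that admit a fiber 2-functor.
\end{abstract}

\tableofcontents

\section*{Introduction}

Among fusion 1-categories, the group-theoretical ones \cite{O,ENO} are particularly tractable, as questions about them reduce to questions about finite groups and cocycles. They are nonetheless hard to recognize, and even the existence of a fiber functor does not force a fusion 1-category to be group-theoretical \cite{N}. For the fusion 2-categories of \cite{DR}, Décoppet and Yu \cite{DY} discovered that the situation is much better. Whether a fusion 2-category $\fC$ is group-theoretical can be read off from $\Omega\fC$, the braided fusion 1-category of endomorphisms of its unit.

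Their proof, which builds on \cite{D9}, passes to a Morita dual of $\fC$ and then comes back. An equivalence $\Omega\fC\simeq\Rep(H)$ provides an algebra in $\fC$, whose bimodules form a fusion 2-category by \cite{D7,D8,D9}. This second fusion 2-category is identified with $\TVect_G^{\pi}$ by the theorem of Johnson-Freyd and Yu \cite{JFY}. To recover $\fC$, one uses the symmetry of Morita equivalence \cite{D8}, the 2-categorical version of Ostrik's theorem \cite{D4}, and an analysis of rigid algebras in $\TVect_G^{\pi}$. The result is now also a special case of the classifications given in \cite{DHJ} and \cite{Xu}, which rely on Morita theory and, in addition, on Drinfeld centers.

\subsection*{Results}

We work over an algebraically closed field $\kk$ of characteristic zero. Our purpose is to prove the following theorem, which is theorem 3.1.3 of \cite{DY}, without this round trip. The notation $\fC(G,H,\pi,\psi)$ for group-theoretical fusion 2-categories is recalled in \S\ref{sub:statement}.

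\begin{maintheorem}[Theorem \ref{thm:recognition}]
A fusion 2-category $\fC$ is group-theoretical if and only if $\Omega\fC$ is braided equivalent to $\Rep(H)$ for some finite group $H$.
\end{maintheorem}

\noindent The 1-category $\Omega\fC=\Rep(H)$ acts on each object of $\fC$ from the left and from the right. We call a simple object \emph{framed} once both actions have been trivialized. The argument then has three steps.
\begin{enumerate}
\item By the Peter-Weyl theorem, the simple summands of a product of two framed objects are indexed by $H$.
\item Retaining the summand indexed by the identity makes the equivalence classes of framed objects into a finite group $G$ containing $H$.
\item If $V_g$ represents $g\in G$, then $X\mapsto\bigoplus_{g\in G}\Hom(V_g,X)$ is a monoidal equivalence $\fC\simeq\fC(G,H,\pi,\psi)$.
\end{enumerate}
No algebra in $\fC$, and no module 2-category, occurs in this proof. Beyond what is needed to define $\fC(G,H,\pi,\psi)$, we only quote the basic structure of finite semisimple 2-categories and classical Tannaka duality. The simplification thus consists in removing the general theorems on which the earlier proofs rest.

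A fiber 2-functor turns framed objects into permutation matrices, and this recovers theorem 4.1.3 of \cite{DY}. We do not revisit the applications to Tambara-Yamagami 2-categories given there.

\begin{maintheorem}[Theorem \ref{thm:fiber}]
The fusion 2-categories admitting a fiber 2-functor are, up to monoidal equivalence, the $\fC(G,H,\pi,\psi)$ for which there is a subgroup $K\subseteq G$ with $HK=G$, $H\cap K=\{e\}$, and $\pi|_K$ a coboundary.
\end{maintheorem}

Several ingredients have precedents. Lemma \ref{lem:exchange} elaborates on the state-operator correspondence of \cite{JFY}, and lemma \ref{lem:summands} reduces to corollary 3.3 of that article when $H$ is trivial. The object $A$ of lemma \ref{lem:unit} underlies the algebra used in \cite{D9,DY}. In hindsight, the $V_g$ are the free bimodules whose fusion rule is computed in proposition 3.3.1 of \cite{DY} (see \cite{LWZ} for the general fusion rules). Here we establish that rule intrinsically and use it to define $G$. The way in which we extract $\pi$ is the usual one for pointed categories, as in remark 2.1.17 of \cite{DR}.

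\section{Physical Intuition}

This section is only motivation, and no proof depends on it. The objects of $\fC$ are surface operators, and those of $\Omega\fC=\Rep(H)$ are Wilson lines. A framed object is a surface on both sides of which the $H$-gauge field has been trivialized. When two such surfaces are brought together, the gauge field in the slab between them has a holonomy in $H$, and the product splits into one sector for each value. The sector of trivial holonomy computes the product of the two surfaces as it was before $H$ was gauged. The original symmetry group is therefore already visible in the gauged theory.

\section{Mathematical Preliminaries}

\subsection{Fusion 2-Categories}

All categories and functors are $\kk$-linear. A fusion 2-category is a finite semisimple monoidal 2-category with duals whose unit $I$ is simple \cite{DR}. By the coherence theorem of \cite{GPS}, we may assume that its only non-trivial coherence cells are the interchangers
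$$(f\bx Y')\circ(X\bx p)\cong(X'\bx p)\circ(f\bx Y)=:f\bx p,$$
for $f:X\to X'$ and $p:Y\to Y'$. They are natural in $f$ and $p$, and compatible with $\circ$ and $\Box$. On $\Omega\fC=\End(I)$, they give the braiding. We write $f^*$ and ${}^*f$ for the right and left adjoints of $f$.

We use three basic facts about finite semisimple 2-categories, for which we refer to sections 1.2 and 1.4 of \cite{DR} and to \cite{D1}.
\begin{enumerate}[label=(S\arabic*)]
\item Every object $X$ is the direct sum of its finitely many simple summands, and $\End(\Id_X)$ is the algebra of functions on the set of these summands. Let $f:X\to Y$ be non-zero. If $X$ is simple, then $\Id_X$ is a summand of $f^*\circ f$, and if $Y$ is simple, then $\Id_Y$ is a summand of $f\circ f^*$. In particular, a composite of two non-zero 1-morphisms through a simple object is non-zero.
\item Call a family of objects \emph{generating} if every non-zero object receives a non-zero 1-morphism from one of its members. The 2-category is then the Cauchy completion of the full sub-2-category on that family. Hence, a 2-functor that is fully faithful on a generating family, and sends it to a generating family, is an equivalence. Likewise, a 2-natural transformation is an equivalence as soon as it is one on a generating family.
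\item For $X$ simple, $\Hom(-,X)$ is a contravariant equivalence from the connected component of $X$ to the 2-category of finite semisimple left $\End(X)$-module 1-categories.
\end{enumerate}

\subsection{Representations of Finite Groups}

Given a representation $W$ of a finite group $H$, we write $\ul W$ for its underlying vector space. By Tannaka duality \cite{DM}, the monoidal automorphisms of the functor $W\mapsto\ul W$ are exactly the elements of $H$. Moreover, every braided tensor functor from a braided fusion 1-category to $\Vect$ is equivalent to such a forgetful functor. The Peter-Weyl theorem states that matrix coefficients identify $\bigoplus_W\ul W^*\otimes\ul W$, summed over the irreducible representations, with the space of functions on $H$.

\subsection{Algebras and Bimodules in \texorpdfstring{$\TVect_G^{\pi}$}{Twisted Graded 2-Vector Spaces}}\label{sub:bimodules}

Let $G$ be a finite group, and $\pi$ a normalized 4-cocycle for $G$ with values in $\kk^{\times}$. The objects of $\TVect_G^{\pi}$ are the $G$-graded finite semisimple 1-categories, its product is the Deligne product $\boxtimes$, and its pentagonator is $\pi$. Algebras and bimodules in $\TVect_G^{\pi}$ are defined like graded monoidal and bimodule 1-categories, except that their associators $\alpha_{x,y,z}:x(yz)\to(xy)z$ obey the twisted pentagon
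\begin{equation}\label{eq:pentagon}
(\alpha_{w,x,y}\,z)\cdot\alpha_{w,xy,z}\cdot(w\,\alpha_{x,y,z})=\pi(g_1,g_2,g_3,g_4)\ \alpha_{wx,y,z}\cdot\alpha_{w,x,yz}
\end{equation}
for $w,x,y,z$ of degrees $g_1,g_2,g_3,g_4$. For example, take one simple object in each degree of a subgroup $H$, and multiply these objects as in $H$. An associator is then a 3-cochain $\psi$, and \eqref{eq:pentagon} reads $d\psi=\pi|_H$. This algebra is denoted by $\Vect_H^{\psi}$, and we may take $\psi$ to be normalized.

The bimodules over $\cB=\Vect_H^{\psi}$ form a finite semisimple 2-category \cite{D7}. It is monoidal under the relative product $\boxtimes_{\cB}$, which is universal for $\cB$-balanced functors, and its coherence data is induced from that of $\boxtimes$ by this universal property (section 3 of \cite{D8}). As usual, bimodule functors out of a free bimodule $\cB\boxtimes\mathcal{N}\boxtimes\cB$ are the same as graded functors out of $\mathcal{N}$.

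\section{Group-Theoretical Fusion 2-Categories}

\subsection{Definition and Characterization}\label{sub:statement}

\begin{Definition}[\cite{DY}]
We write $\fC(G,H,\pi,\psi)$ for the monoidal 2-category of $\Vect_H^{\psi}$-bimodules in $\TVect_G^{\pi}$. The \emph{group-theoretical} fusion 2-categories are those monoidally equivalent to some $\fC(G,H,\pi,\psi)$.
\end{Definition}

\begin{Theorem}\label{thm:recognition}
Let $\fC$ be a fusion 2-category, and $H$ a finite group. There is a braided equivalence $\Omega\fC\simeq\Rep(H)$ if and only if there is a monoidal equivalence $\fC\simeq\fC(G,H,\pi,\psi)$ for some finite group $G\supseteq H$, some 4-cocycle $\pi$, and some 3-cochain $\psi$ with $d\psi=\pi|_H$.
\end{Theorem}

The proof is completed in \S\ref{sub:equivalence}. It starts from the following lemma, which holds in every fusion 2-category.

\begin{Lemma}\label{lem:exchange}
Let $f,f':X\to X'$ and $p,p':Y\to Y'$ be 1-morphisms in $\fC$. With $W$ running over the simple objects of $\Omega\fC$, the assignment $\phi\otimes\chi\mapsto(\phi\bx p')\cdot(f\bx\chi)$ is an isomorphism
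$$\bigoplus_W\Hom(f\bx W,f')\otimes\Hom(p,W\bx p')\xrightarrow{\ \sim\ }\Hom(f\bx p,f'\bx p').$$
\end{Lemma}
\begin{proof}
Suppose first that $X'=Y=I$. Then all the products are composites: $f\bx p=p\circ f$, $f\bx W=W\circ f$, and $W\bx p'=p'\circ W$. Taking mates turns our map into the composition map
$$\bigoplus_W\Hom(W,f'\circ{}^*f)\otimes\Hom({}^*p'\circ p,W)\to\Hom({}^*p'\circ p,\,f'\circ{}^*f)$$
of the 1-category $\Omega\fC$. It is an isomorphism because $\Omega\fC$ is semisimple.

In general, choose duals $X''$ of $X'$ and $Y''$ of $Y$, with evaluation $X''\bx X'\to I$ and coevaluation $I\to Y\bx Y''$. These give equivalences
\begin{gather*}
\Hom(X,X')\simeq\Hom(X''\bx X,I),\qquad\Hom(Y,Y')\simeq\Hom(I,Y'\bx Y''),\\
\Hom(X\bx Y,X'\bx Y')\simeq\Hom(X''\bx X,Y'\bx Y''),
\end{gather*}
which we denote by a tilde. Up to interchangers, they send $f\bx W$, $W\bx p$, and $f\bx p$ to $\tilde f\bx W$, $W\bx\tilde p$, and $\tilde f\bx\tilde p$, naturally in all variables. They therefore identify our map with the one for $\tilde f,\tilde f',\tilde p,\tilde p'$, which falls under the first case.
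\end{proof}

\subsection{Framed Objects}

From now on, we fix a braided equivalence $\Omega\fC\simeq\Rep(H)$. A \emph{trivialization} of a monoidal functor $\Rep(H)\to\End(X)$ is a monoidal isomorphism to the functor $W\mapsto\ul W\otimes\Id_X$. By Tannaka duality, two trivializations differ by an element of $H$ on each simple summand of $X$.

\begin{Definition}
A \emph{framed object} is a simple object $X$ of $\fC$ together with trivializations
$$\lambda_X:W\bx X\cong\ul W\otimes\Id_X,\qquad\rho_X:X\bx W\cong\ul W\otimes\Id_X.$$
For $a,b\in H$, we write $aXb$ for the framed object $(X,\,a\cdot\lambda_X,\,b^{-1}\cdot\rho_X)$.
\end{Definition}

Let $f:X\to Y$ be a 1-morphism between framed objects. The trivializations turn the two interchangers
$$f\circ(W\bx X)\cong(W\bx Y)\circ f,\qquad f\circ(X\bx W)\cong(Y\bx W)\circ f$$
into automorphisms of $\ul W\otimes f$, which are natural and monoidal in $W$. We say that $f$ \emph{preserves} $\lambda$, respectively $\rho$, if the first, respectively the second, is the identity, and that $f$ is \emph{framed} if it preserves both. If $f$ is simple, the two automorphisms are given by a pair of elements of $H$, which we call the \emph{holonomy} of $f$. In that case, $f:X\to aYb$ is framed for exactly one pair $(a,b)$. Holonomy is multiplicative: every simple summand of a composite of simple 1-morphisms has the product of their holonomies.

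Given framed objects $X$ and $Y$, the functor $W\mapsto X\bx W\bx Y$ has two trivializations, namely $\rho_X\bx Y$ and $X\bx\lambda_Y$. On each simple summand $Z$ of $X\bx Y$, the automorphism $(\rho_X\bx Y)\cdot(X\bx\lambda_Y)^{-1}$ is therefore an element $h_Z\in H$.

\begin{Lemma}\label{lem:summands}
The map $Z\mapsto h_Z$ is a bijection from the set of simple summands of $X\bx Y$ to $H$.
\end{Lemma}
\begin{proof}
The trivializations identify $\Hom(X\bx W,\Id_X)$ with $\ul W^*$, and $\Hom(\Id_Y,W\bx Y)$ with $\ul W$. Applied to identity 1-morphisms, lemma \ref{lem:exchange} thus gives an isomorphism
$$\bigoplus_W\ul W^*\otimes\ul W\xrightarrow{\ \sim\ }\End(\Id_{X\bx Y}),\qquad\xi\otimes w\mapsto\big(Z\mapsto\xi(h_Zw)\big).$$
By the Peter-Weyl theorem and (S1), this says that pulling back functions along $Z\mapsto h_Z$ is an isomorphism.
\end{proof}

\begin{Definition}
We write $X\star Y$ for the summand $Z$ of $X\bx Y$ with $h_Z=e$, framed by the restrictions of $\lambda_X\bx Y$ and $X\bx\rho_Y$. Given 1-morphisms $f:X\to X'$ and $p:Y\to Y'$ with arbitrary targets, we write $f\star p:X\star Y\to X'\bx Y'$ for the restriction of $f\bx p$.
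\end{Definition}

The summand with $h_Z=h$ is both $X\star hY$ and $Xh\star Y$. Consequently,
\begin{equation}\label{eq:rules}
X\bx Y=\boxplus_{h\in H}\,X\star hY,\qquad Xh\star Y=X\star hY,\qquad aX\star Yb=a(X\star Y)b.
\end{equation}
The operation $\star$ is associative. Indeed, $(X\star Y)\star Z$ and $X\star(Y\star Z)$ are the same summand of $X\bx Y\bx Z$, namely the one on which $\rho_X$ agrees with $\lambda_Y$ and $\rho_Y$ agrees with $\lambda_Z$, and both are framed by $\lambda_X$ and $\rho_Z$.

\begin{Lemma}\label{lem:morphisms}
Let $X$ and $Y$ be framed, and let $f:X\to X'$ and $p:Y\to Y'$.
\begin{enumerate}[label=(\alph*)]
\item If $f$ and $p$ are simple, then $f\star p$ is simple, and it determines $f$ and $p$ up to isomorphism.
\item If $X'$, $Y'$, $f$, and $p$ are framed, then $f\star p$ is a framed 1-morphism to the summand $X'\star Y'$. It is an equivalence onto this summand if $f$ and $p$ are equivalences.
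\end{enumerate}
\end{Lemma}
\begin{proof}
(a) For any $f'$ and $p'$ parallel to $f$ and $p$, the framings of the sources give $f\bx W\cong\ul W\otimes f$ and $W\bx p'\cong\ul W\otimes p'$. As $\sum_W(\dim W)^2=|H|$, lemma \ref{lem:exchange} yields
$$\dim\Hom(f\bx p,f'\bx p')=|H|\,\dim\Hom(f,f')\,\dim\Hom(p,p').$$
By (S1), $\Id_{X\bx Y}$ is a summand of $(f^*\bx p^*)\circ(f\bx p)$, so $f\bx p$ is non-zero on each of the $|H|$ summands of $X\bx Y$. Since $\End(f\bx p)$ has dimension $|H|$, each of these restrictions is simple. Further, if $f\star p\cong f'\star p'$ with $f'$ and $p'$ simple, then the left-hand side above is non-zero, whence $f\cong f'$ and $p\cong p'$.

(b) The 1-morphism $f\bx Y$ preserves the two trivializations coming from the first factor because $f$ is framed, and the two coming from the second by naturality of interchangers. The same holds for $X'\bx p$, with the roles exchanged. Thus $f\bx p$ preserves all four. Preservation of the inner two implies that its component $Z\to Z'$ vanishes unless $h_Z=h_{Z'}$, and preservation of the outer two says that these components are framed. The claims follow.
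\end{proof}

Schur's lemma fails for simple objects of a 2-category, but it holds for framed objects.

\begin{Lemma}\label{lem:schur}
Every simple framed 1-morphism is an equivalence, and any two parallel simple framed 1-morphisms are isomorphic.
\end{Lemma}
\begin{proof}
Let $r(X)$ be the number of isomorphism classes of simple framed endomorphisms of a framed object $X$. As $\fC$ is finite semisimple, $r$ is bounded. Lemma \ref{lem:morphisms} gives $r(X\star X)\geq r(X)^2$. Hence $r(X)=1$ for all $X$, that is, every framed endomorphism is a direct sum of identities.

Let $f:X\to Y$ be simple and framed. Then $f^*$ is simple, and its holonomy is trivial because $f^*\circ f$ contains $\Id_X$. So $f^*\circ f$ and $f\circ f^*$ are direct sums of identities. By adjunction, both multiplicities are $\dim\End(f)=1$, and $f$ is an equivalence. If $f':X\to Y$ is also simple and framed, then $f^*\circ f'$ is a simple framed endomorphism, so that $f'\cong f$.
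\end{proof}

\subsection{The Group of Framed Objects}

\begin{Lemma}\label{lem:unit}
There is a framed object $A$ such that $\Hom(A,I)$ has a single simple object $\epsilon$, and such that $\epsilon\star\Id_X:A\star X\to X$ and $\Id_X\star\epsilon:X\star A\to X$ are framed equivalences for every framed object $X$.
\end{Lemma}
\begin{proof}
The forgetful functor makes $\Vect$ an indecomposable $\Rep(H)$-module 1-category. Let $A$ be the simple object corresponding to it under (S3). Then $\Hom(A,I)$ has a single simple object $\epsilon$, and there are isomorphisms $\sigma_W:W\circ\epsilon\cong\ul W\otimes\epsilon$, natural and multiplicative in $W$. Consider the composite
$$\tau_W:\epsilon\circ(W\bx A)\cong W\circ\epsilon\xrightarrow{\sigma_W}\ul W\otimes\epsilon.$$
It defines a natural isomorphism between the endofunctors $(-)\circ(W\bx A)$ and $\ul W\otimes(-)$ of $\Hom(A,I)$. We claim that this is an isomorphism of module functors, i.e.\ that its component at $U\circ\epsilon$ is $U\circ\tau_W$ for every $U$ in $\Rep(H)$. The interchanger of $W$ with $U\circ\epsilon$ is that of $W$ with $\epsilon$ followed by the braiding $U\circ W\cong W\circ U$. By naturality of interchangers and of $\sigma$, the claim therefore amounts to this braiding being the flip $\ul U\otimes\ul W\cong\ul W\otimes\ul U$, which is our hypothesis on $\Omega\fC$.

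By (S3), there is then a unique $\lambda_A:W\bx A\cong\ul W\otimes\Id_A$ with $\epsilon\circ\lambda_A=\tau_W$. It is natural and monoidal in $W$, because $\sigma$ and the interchangers are, and $\epsilon\circ(-)$ is faithful. We define $\rho_A$ in the same way from $\epsilon\circ(A\bx W)\cong W\circ\epsilon$, the inverse braiding being the flip as well.

Now let $X$ be framed. The 1-morphism $\epsilon\bx X$ preserves $\rho$ by naturality of interchangers. As for $\lambda$, use interchangers to identify
$$(\epsilon\bx X)\circ(W\bx A\bx X)\cong(W\bx X)\circ(\epsilon\bx X)\cong(\epsilon\bx X)\circ(A\bx W\bx X).$$
On the middle term, both $\lambda_A\bx X$ and $\rho_A\bx X$ become $\sigma_W\bx X$ by construction, while $A\bx\lambda_X$ becomes $\lambda_X$ by naturality. On the summand $A\star X$ we have $\rho_A\bx X=A\bx\lambda_X$, so that there $\lambda_A\bx X$ becomes $\lambda_X$. Thus $\epsilon\star\Id_X$ is framed. It is simple by lemma \ref{lem:morphisms}, hence an equivalence by lemma \ref{lem:schur}. The argument for $\Id_X\star\epsilon$ is the mirror image.
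\end{proof}

Let $G$ be the set of framed objects up to framed equivalence. It is finite, as a simple object has at most $|H|^2$ framings. By the above, $\star$ makes $G$ a monoid with unit $[A]$.

\begin{Proposition}\label{prop:group}
The framed objects generate $\fC$, and $G$ is a group. The map $h\mapsto[hA]$ is a homomorphism $H\to G$, and its image consists of the classes $[Z]$ with $\Hom(Z,I)\neq0$.
\end{Proposition}
\begin{proof}
For any non-zero object $X$, the simple summands of $A\bx X\bx A$ are framed by $\lambda_A$ and $\rho_A$. The 1-morphism $\epsilon\bx X\bx\epsilon$ to $X$ is non-zero because $\epsilon\circ\epsilon^*$ contains $\Id_I$. So the framed objects generate.

By \eqref{eq:rules} and lemma \ref{lem:unit}, there are framed equivalences
\begin{equation}\label{eq:subgroup}
aA\star bA\simeq(ab)A,\qquad Ab\simeq Ab\star A=A\star bA\simeq bA.
\end{equation}
The first shows that $h\mapsto[hA]$ is a homomorphism, and clearly $\Hom(hA,I)\neq0$. Conversely, if $Z$ is framed and $\Hom(Z,I)\neq0$, then (S1) provides a simple 1-morphism $Z\to A$. By lemma \ref{lem:schur}, it is a framed equivalence $Z\simeq aAb\simeq(ab)A$ for some $a,b\in H$.

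Finally, let $X$ be framed, and let $X^{\sharp}$ be a dual with evaluation $X\bx X^{\sharp}\to I$. As framed objects generate, there is a framed $Y$ with $\Hom(X\bx Y,I)\simeq\Hom(Y,X^{\sharp})\neq0$. By \eqref{eq:rules}, some $[X\star hY]$ lies in the image of $H$, and is therefore invertible. Every element of the monoid $G$ thus has a right inverse, so $G$ is a group.
\end{proof}

\subsection{The Equivalence}\label{sub:equivalence}

Choose a framed object $V_g$ in each class $g\in G$, with $V_e=A$. Choose also framed equivalences $V_{g_1g_2}\simeq V_{g_1}\star V_{g_2}$, and regard them as 1-morphisms $\Delta:V_{g_1g_2}\to V_{g_1}\bx V_{g_2}$. By lemma \ref{lem:morphisms}, $(V_{g_1}\bx\Delta)\circ\Delta$ and $(\Delta\bx V_{g_3})\circ\Delta$ are both framed equivalences onto the summand $V_{g_1}\star V_{g_2}\star V_{g_3}$. Lemma \ref{lem:schur} allows us to pick isomorphisms
$$\theta_{g_1,g_2,g_3}:(V_{g_1}\bx\Delta)\circ\Delta\cong(\Delta\bx V_{g_3})\circ\Delta.$$

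With four factors, the two sides of the pentagon for $\theta$ are parallel isomorphisms of simple 1-morphisms. They therefore differ by a scalar $\pi(g_1,g_2,g_3,g_4)$, which we place as in \eqref{eq:pentagon}. With five factors, the isomorphisms $\theta$ label the edges of the three-dimensional associahedron. Its three squares commute by naturality, and its six pentagons commute up to the six factors of $d\pi$, whence $d\pi=1$. Rescaling $\theta$ changes $\pi$ by an arbitrary coboundary, so we may assume that $\pi$ is normalized.

We now define a 2-functor $\Phi:\fC\to\TVect_G^{\pi}$ and a convolution product $\Phi(X)\boxtimes\Phi(Y)\to\Phi(X\bx Y)$ by
$$\Phi(X):=\bigoplus_{g\in G}\Hom(V_g,X),\qquad f*p:=(f\bx p)\circ\Delta.$$
Whiskering $\theta$ with $f\bx p\bx q$ gives isomorphisms
$$\alpha^{X,Y,Z}_{f,p,q}:f*(p*q)\cong(f*p)*q$$
for $f$, $p$, $q$ in $\Phi(X)$, $\Phi(Y)$, $\Phi(Z)$. They are natural, they commute with postcomposition by 1-morphisms of $\fC$, and they satisfy \eqref{eq:pentagon} by the definition of $\pi$.

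By lemmas \ref{lem:unit} and \ref{lem:schur}, $(\epsilon\bx V_g)\circ\Delta$ and $(V_g\bx\epsilon)\circ\Delta$ are isomorphic to $\Id_{V_g}$. Hence $\epsilon*(-)$ and $(-)*\epsilon$ are isomorphic to the identity of $\Phi(X)$. As for monoidal 1-categories (section 2.2 of \cite{EGNO}), a choice of isomorphism $\epsilon*\epsilon\cong\epsilon$ then determines unit constraints satisfying the triangle identities. That argument applies unchanged, since it only involves pentagons having $\epsilon$ as an entry, for which $\pi=1$. In particular, $\cB:=\Phi(I)$ is an algebra in $\TVect_G^{\pi}$, and $\Phi$ takes values in $\cB$-bimodules.

\begin{Lemma}\label{lem:free}
The homomorphism $H\to G$ is injective, and $\cB\simeq\Vect_H^{\psi}$ for some $\psi$ with $d\psi=\pi|_H$. Moreover, $\Phi(V_g)$ is the free $\cB$-bimodule on the object $\Id_{V_g}$.
\end{Lemma}
\begin{proof}
Let $f:Z\to X$ be a simple 1-morphism with $Z$ framed of class $g$. Precomposing with the essentially unique framed equivalence $V_g\simeq Z$ gives an isomorphism class $[Z,f]$ of simple objects of $\Phi(X)$, and every class arises in this way. Lemma \ref{lem:morphisms} shows that $[Z,f]*[Z',f']=[Z\star Z',f\star f']$.

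By proposition \ref{prop:group} and lemma \ref{lem:unit}, $\cB$ is supported on the image of $H$, and $\epsilon_h:=[hA,\epsilon]$ is its only simple object of degree $[hA]$. Thanks to \eqref{eq:subgroup}, this forces $\epsilon_a*\epsilon_b=\epsilon_{ab}$ and $\epsilon_b=[Ab,\epsilon]$. Then \eqref{eq:rules} and lemma \ref{lem:unit} give
$$\epsilon_a*[V_g,\Id]*\epsilon_b=[aV_gb,\Id].$$
By lemma \ref{lem:schur}, a simple 1-morphism from a framed object to $V_g$ is a framed equivalence to $aV_gb$ for exactly one pair $(a,b)$. So the right-hand side lists each simple object of $\Phi(V_g)$ exactly once as $(a,b)$ runs over $H\times H$.

In particular, the $\epsilon_h$ are pairwise distinct. Thus $H\to G$ is injective, and $\cB$ has the form described in \S\ref{sub:bimodules}. Furthermore, the bimodule functor from the free bimodule on $\Id_{V_g}$ to $\Phi(V_g)$ is a bijection on simple objects, hence an equivalence.
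\end{proof}

\begin{proof}[Proof of Thm.\ \ref{thm:recognition}]
Assume that $\Omega\fC\simeq\Rep(H)$. We have constructed a 2-functor $\Phi:\fC\to\fC(G,H,\pi,\psi)$. Consider the functors
$$\Hom(V_g,X)\xrightarrow{\ \Phi\ }\Hom_{\cB\text{-}\cB}\big(\Phi(V_g),\Phi(X)\big)\longrightarrow\Phi(X)_g=\Hom(V_g,X),$$
where the second is evaluation at $\Id_{V_g}$. The composite is the identity, and the second functor is an equivalence by lemma \ref{lem:free}. So the first is an equivalence too. The $V_g$ generate $\fC$, and the free bimodules $\Phi(V_g)$ generate the target because a non-zero bimodule is non-zero in some degree. By (S2), $\Phi$ is an equivalence of 2-categories.

We turn to the monoidal structure. Convolution $\Phi(X)\boxtimes\Phi(Y)\to\Phi(X\bx Y)$ is a bimodule functor via $\alpha^{I,X,Y}$ and $\alpha^{X,Y,I}$, and it is $\cB$-balanced via $\alpha^{X,I,Y}$. Each of the axioms involved is a triangle identity, or is \eqref{eq:pentagon} with two entries in $\cB$. We obtain a 2-natural transformation
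$$\mu_{X,Y}:\Phi(X)\boxtimes_{\cB}\Phi(Y)\to\Phi(X\bx Y).$$
The four instances of \eqref{eq:pentagon} with one entry in $\cB$ say that $\alpha^{X,Y,Z}$ respects the two outer actions and the two balancings. It therefore descends to an invertible modification $\mu\circ(\Id\boxtimes_{\cB}\mu)\cong\mu\circ(\mu\boxtimes_{\cB}\Id)$. As for units, we have $\Phi(I)=\cB$, and $\mu_{I,X}$ and $\mu_{X,I}$ are the unitors of $\boxtimes_{\cB}$, since they are induced by the actions. By the universal property of $\boxtimes_{\cB}$, the two axioms for a monoidal 2-functor \cite{GPS} can be tested on ordinary Deligne products. There, the associativity axiom is \eqref{eq:pentagon}, and the unit axiom states that the balancing of the convolution is $\alpha^{X,I,Y}$.

It remains to see that $\mu$ is an equivalence. By (S2), applied in each variable, we may take $X=V_g$ and $Y=V_{g'}$. By lemma \ref{lem:free}, the source of $\mu_{X,Y}$ is then free on the objects $\Id_X\boxtimes(\epsilon_h*\Id_Y)$ with $h\in H$. The $h$-th of these is sent to the inclusion of $X\star hY$ in $X\bx Y$. By \eqref{eq:rules} and lemma \ref{lem:free}, the target $\Phi(X\bx Y)=\bigoplus_h\Phi(X\star hY)$ is free on exactly these inclusions. Hence $\Phi$ is a monoidal equivalence.

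Conversely, let $\cB=\Vect_H^{\psi}$. An object of $\Omega\fC(G,H,\pi,\psi)$ is a graded bimodule endofunctor of $\cB$. As a right module functor, it is $W\otimes(-)$, where the vector space $W\in\cB_e$ is its value on the unit $\mathds{1}$. A compatible left module structure consists of automorphisms $\chi_h$ of $W$ that are multiplicative in $h\in H$, as the factors of $\psi$ on the two sides of each axiom cancel. Composition of functors corresponds to the tensor product of representations, so that $\Omega\fC(G,H,\pi,\psi)\simeq\Rep(H)$ as fusion 1-categories. The braiding is the interchanger of $\boxtimes_{\cB}$, which is induced by that of $\boxtimes$. It can therefore be computed on $\mathds{1}\boxtimes\mathds{1}\in\cB_e\boxtimes\cB_e$, where it is the interchanger of $\TVect$, that is, the flip of vector spaces. So this equivalence is braided.
\end{proof}

\begin{Example}
If $H$ is trivial, then every simple object has exactly one framing and $\star=\Box$. The theorem then gives $\fC\simeq\TVect_G^{\pi}$, with $G$ the group of simple objects. In this way, the bosonic theorem of \cite{JFY}, which was an input in \cite{DY}, becomes a special case.
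\end{Example}

\section{Fusion 2-Categories with a Fiber 2-Functor}

\subsection{Classification}

By a fiber 2-functor on $\fC$, we mean a monoidal 2-functor $\fC\to\TVect$.

\begin{Theorem}\label{thm:fiber}
A fusion 2-category $\fC$ has a fiber 2-functor if and only if $\fC\simeq\fC(G,H,\pi,\psi)$, where $G$ has a subgroup $K$ such that $HK=G$, $H\cap K=\{e\}$, and $\pi|_K$ is a coboundary.
\end{Theorem}
\begin{proof}
Let $\bF$ be a fiber 2-functor. It induces a braided tensor functor $\Omega\fC\to\Vect$, which we identify with the forgetful functor of some $\Rep(H)$. Let $G$, $\pi$, and $\psi$ be as constructed above, so that $\fC\simeq\fC(G,H,\pi,\psi)$.

Let $X$ be framed. The monoidal structure of $\bF$ identifies both $\bF(W\bx X)$ and $\bF(X\bx W)$ with the endofunctor $\ul W\otimes(-)$ of $\bF(X)$. At a simple object $x$ of $\bF(X)$, the isomorphisms $\bF(\lambda_X)$ and $\bF(\rho_X)$ are therefore given by elements $\lambda(x)$ and $\rho(x)$ of $H$. Let $N(X)$ be the $H\times H$ matrix whose $(a,b)$ entry counts the simple objects $x$ with $\lambda(x)=a$ and $\rho(x)=b$. It only depends on the class of $X$ in $G$. A simple object $x\boxtimes y$ of $\bF(X)\boxtimes\bF(Y)\simeq\bF(X\bx Y)$ lies in $\bF(X\star Y)$ exactly when $\rho(x)=\lambda(y)$, and its two labels are then $\lambda(x)$ and $\rho(y)$. Writing $P_h$ for the permutation matrix of left multiplication by $h$, we find
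$$N(X\star Y)=N(X)N(Y),\qquad N(aXb)=P_aN(X)P_b.$$

The matrix $N(A)$ is idempotent, and it is non-zero because $\bF(\epsilon\circ\epsilon^*)\neq0$. By \eqref{eq:subgroup}, it commutes with every $P_h$, so all its row and column sums are equal to a single integer $s>0$. Idempotence gives $s=1$. Thus $N(A)$ is an idempotent permutation matrix, i.e.\ the identity. Each $N(V_g)$ consequently has an inverse with non-negative integer entries, and is therefore a permutation matrix. In other words, $G$ acts on the set $H$, extending the action of $H$ by left multiplication. The latter is simply transitive, so the stabilizer $K$ of $e$ satisfies $HK=G$ and $H\cap K=\{e\}$.

For $k\in K$, let $x_k$ be the unique simple object of $\bF(V_k)$ with both labels equal to $e$. As $\bF(\Delta)$ preserves labels, we can choose isomorphisms $\bF(\Delta)(x_{k_1k_2})\cong x_{k_1}\boxtimes x_{k_2}$. With these choices, the component of $\bF(\theta_{k_1,k_2,k_3})$ at $x_{k_1k_2k_3}$ is a scalar $\omega(k_1,k_2,k_3)$. Applying $\bF$ to the pentagon that defines $\pi$ gives $d\omega=\pi|_K$.

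For the converse, we use the same module 2-category as \cite{DY}. Write $\pi|_K=d\omega$, and set $\cB=\Vect_H^{\psi}$ and $\cB'=\Vect_K^{\omega}$. Every element of $G$ is uniquely a product $hk$, and the simple objects of $\cB$ and $\cB'$ act by equivalences. Hence, for every $\cB$-$\cB'$-bimodule $\mathcal{P}$ in $\TVect_G^{\pi}$, the action $\cB\boxtimes\mathcal{P}_e\boxtimes\cB'\to\mathcal{P}$ is an equivalence. It follows that $\mathcal{P}\mapsto\mathcal{P}_e$ and the free bimodule construction are inverse equivalences between the 2-category of $\cB$-$\cB'$-bimodules and $\TVect$. The action of $\fC(G,H,\pi,\psi)$ on these bimodules by $\boxtimes_{\cB}$ then gives a monoidal 2-functor $\fC(G,H,\pi,\psi)\to\mathbf{End}(\TVect)\simeq\TVect$.
\end{proof}

\begin{thebibliography}{EGNO15}

\bibitem[Déc20]{D1} T.~D. Décoppet. Multifusion categories and finite semisimple 2-categories. arXiv:2012.15774.

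\bibitem[Déc21]{D4} T.~D. Décoppet. Finite semisimple module 2-categories. arXiv:2107.11037.

\bibitem[Déc22a]{D7} T.~D. Décoppet. Rigid and separable algebras in fusion 2-categories. arXiv:2205.06453.

\bibitem[Déc22b]{D8} T.~D. Décoppet. The Morita theory of fusion 2-categories. arXiv:2208.08722.

\bibitem[Déc22c]{D9} T.~D. Décoppet. Drinfeld centers and Morita equivalence classes of fusion 2-categories. arXiv:2211.04917.

\bibitem[DHJ$^+$24]{DHJ} T.~D. Décoppet, P.~Huston, T.~Johnson-Freyd, D.~Nikshych, D.~Penneys, J.~Plavnik, D.~Reutter, and M.~Yu. The classification of fusion 2-categories. arXiv:2411.05907.

\bibitem[DM82]{DM} P.~Deligne and J.~S. Milne. Tannakian categories. In \emph{Hodge Cycles, Motives, and Shimura Varieties}, Lecture Notes in Math.\ 900. Springer, 1982.

\bibitem[DR18]{DR} C.~L. Douglas and D.~J. Reutter. Fusion 2-categories and a state-sum invariant for 4-manifolds. arXiv:1812.11933.

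\bibitem[DY23]{DY} T.~D. Décoppet and M.~Yu. Fiber 2-functors and Tambara-Yamagami fusion 2-categories. arXiv:2306.08117, version of December 2024.

\bibitem[EGNO15]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, and V.~Ostrik. \emph{Tensor Categories}. Math.\ Surveys Monogr.\ 205. AMS, 2015.

\bibitem[ENO05]{ENO} P.~Etingof, D.~Nikshych, and V.~Ostrik. On fusion categories. \emph{Ann.\ of Math.}, 162:581--642, 2005.

\bibitem[GPS95]{GPS} R.~Gordon, A.~J. Power, and R.~Street. Coherence for tricategories. \emph{Mem.\ Amer.\ Math.\ Soc.}, 117(558), 1995.

\bibitem[JFY20]{JFY} T.~Johnson-Freyd and M.~Yu. Fusion 2-categories with no line operators are grouplike. arXiv:2010.07950.

\bibitem[LWZ26]{LWZ} H.~Lin, Q.-R. Wang, and H.~Zheng. Fusion rules for group-theoretical fusion 2-categories. arXiv:2611.40806.

\bibitem[Nik08]{N} D.~Nikshych. Non-group-theoretical semisimple Hopf algebras from group actions on fusion categories. \emph{Selecta Math.}, 14:145--161, 2008.

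\bibitem[Ost03]{O} V.~Ostrik. Module categories over the Drinfeld double of a finite group. \emph{Int.\ Math.\ Res.\ Not.}, 2003(27):1507--1520.

\bibitem[Xu24]{Xu} H.~Xu. On étale algebras and bosonic fusion 2-categories. arXiv:2411.13367.

\end{thebibliography}

\end{document}
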